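# Helson's theorem for general Dirichlet series without separation conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helson's theorem in $\mathcal H_1(\lambda)$ is known under the separation conditions of Bohr, Landau and Bayart. We prove it, with the strong maximal inequality, assuming only that $\log\log n=o(\lambda_n)$. This condition is necessary and sufficient for the theorem to hold for all $o(1)$-perturbations of $\lambda$. A more general criterion covers arbitrarily dense frequencies, as well as $\lambda=(\log\log n)$. We also determine the corresponding growth thresholds for $0<p<1$ and $p=\infty$.

## 1. Introduction

### Setting

A *frequency* is a sequence $0\le\lambda_1<\lambda_2<\dots\to\infty$. Let $G$ be the compact group of all homomorphisms $\omega:\mathbb R\to\mathbb T$, with Haar probability measure $\mathrm m$. Put $h_x(\omega)=\omega(x)$, and let $\beta(t)\in G$ be the map $x\mapsto e^{-itx}$. The joint law of $(h_{\lambda_n})$ is the same on every $\lambda$-Dirichlet group in the sense of [DS], so nothing is lost by working on $G$.

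For $0<p<\infty$, let $H_p^\lambda$ be the closed span of the $h_{\lambda_n}$ in $L_p(G)$, and let $H_\infty^\lambda=H_1^\lambda\cap L_\infty$. For $p\ge1$ this is the space $\mathcal H_p(\lambda)$ of [DS]. Each $f\in H_p^\lambda$ has coefficients $a_n$; for $p<1$ they are defined by continuity (Proposition 3). Put

$$D^\omega(s)=\sum_n a_n\omega(\lambda_n)e^{-\lambda_ns},\qquad M_uf(\omega)=\sup_N\Big|\sum_{n\le N}a_n\omega(\lambda_n)e^{-u\lambda_n}\Big|.$$

We write $\sigma_c$ for the abscissa of convergence, and consider two properties of $\lambda$.

- $(H_p)$, *Helson's theorem*: for every $f\in H_p^\lambda$, almost every $D^\omega$ converges on $\operatorname{Re}s>0$.
- $(M_p)$: for every $u>0$ there is $C$ such that $\|M_uf\|_p\le C\|f\|_p$ on $H_p^\lambda$.

The second implies the first.

### Best previous results

Helson [He] proved $(H_2)$ under Bohr's condition (BC). Bayart [B1] proved $(H_1)$ for $\lambda=(\log n)$. For $1<p<\infty$, every frequency has $(M_p)$ by the Carleson–Hunt theorem; see [DS, §2], which builds on work of Duy and of Hedenmalm and Saksman.

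At $p=1$, Defant and Schoolmann [DS] proved $(M_1)$ under (BC). They proved $(H_1)$ and a weak-type inequality under Landau's condition (LC), which requires $\lambda_{n+1}-\lambda_n\ge c_\delta\exp(-e^{\delta\lambda_n})$ for every $\delta>0$.

The strongest result I know is due to Bayart [B2, Theorem 4.1]. It gives $(M_p)$ for $1\le p\le\infty$ under the weaker condition

$$\forall\delta>0\ \exists C\ \forall n\ \exists m>n:\quad \log\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}+(m-n)\le Ce^{\delta\lambda_n}.\tag{NC}$$

Condition (NC) also implies *Bohr's theorem* [B2]: a somewhere convergent $\lambda$-Dirichlet series with a bounded holomorphic extension to $\operatorname{Re}s>0$ converges uniformly on $\operatorname{Re}s>\varepsilon$ for every $\varepsilon>0$.

### New results

Put

$$L(\lambda)=\limsup_n\frac{\log n}{\lambda_n},\qquad \kappa(\lambda)=\limsup_n\frac{\log\log n}{\lambda_n}.$$

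For an integer $k\ge0$, let $K_k\ge1$ be the least constant such that $\|P\|_2\le K_k\|P\|_1$ for all polynomials $P$ with frequencies in $\lambda\cap(k-1,k+1)$. Put

$$\kappa_*(\lambda)=\limsup_k\frac{\log(1+\log K_k)}{k}.$$

**Theorem A.** Let $\lambda$ be any frequency and $f\in H_1^\lambda$.

1. If $u>\kappa_*(\lambda)$, then $\|M_uf\|_{1,\infty}\le C_{u,\lambda}\|f\|_1$.
2. If $u>2\kappa_*(\lambda)$, then $\|M_uf\|_1\le C_{u,\lambda}\|f\|_1$.
3. For almost every $\omega$, the series $D^\omega$ converges on $\operatorname{Re}s>\kappa_*(\lambda)$ to the Poisson integral of $t\mapsto f(\omega\beta(t))$.

In particular, $\kappa_*(\lambda)=0$ implies $(H_1)$ and $(M_1)$.

We use a variant of the lacunary order of Sjögren and Sjölin [SS]. A set with at most one point has order $0$. A finite set $E\subset\mathbb R$ has order at most $d+1$ if, for some $\xi$, each of the sets $\{x\in E:2^j\le\pm(x-\xi)<2^{j+1}\}$, $j\in\mathbb Z$, has order at most $d$.

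**Theorem B.** Always $\kappa_*(\lambda)\le\kappa(\lambda)$. Moreover, $\kappa_*(\lambda)=0$ in each of the following cases.

1. $\log\log n=o(\lambda_n)$. This includes all frequencies with (NC) and all frequencies with $L(\lambda)<\infty$.
2. The order of $\lambda\cap(k-1,k+1)$ is at most $e^{o(k)}$.
3. $\lambda$ lies in the additive monoid generated by $\mathbb Q$-linearly independent numbers $b_j$ with $\inf b_j>0$.
4. $\lambda=(\log\log n)_{n\ge3}$.

The last frequency is the example given in [DS] of the failure of (LC). It has $\kappa=1$, so it also fails (NC).

Call a frequency $\mu$ a *perturbation* of $\lambda$ if $\mu_n-\lambda_n\to0$. Perturbations preserve $L$ and $\kappa$. The next result shows that the growth condition in Theorem B(1) cannot be weakened.

**Theorem C.** Suppose $\kappa=\kappa(\lambda)\in(0,\infty]$. There are a frequency $\mu$ with $|\mu_n-\lambda_n|\le n^{-1+o(1)}$ and an $f\in H_1^\mu$ such that $\sigma_c(D^\omega)\ge\kappa/2$ for *every* $\omega$. Moreover, $M_u:H_1^\mu\to L_1$ is unbounded for $0<u<\kappa$.

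For $p<1$ we obtain the exact half-plane.

**Theorem D.** Let $0<p<1$ and $L=L(\lambda)$. If $u>(1/p-1)L$, then $\|M_uf\|_1\le C\|f\|_p$ on $H_p^\lambda$. If $L>0$, there are a perturbation $\mu$ and an $f\in H_p^\mu$ with $\sigma_c(D^\omega)\ge(1/p-1)L$ for every $\omega$.

**Theorem E.** If $L=L(\lambda)>0$, there are a perturbation $\mu$ and a continuous $f\in H_\infty^\mu$ whose series $\sum a_ne^{-\mu_ns}$ has $\sigma_c\ge L/3$. Both $(M_\infty)$ and Bohr's theorem fail for $\mu$. For each $0<\theta<1$, both fail for some frequency $\mu_n=\log n+O(n^{-\theta})$.

Thus $(M_1)$ does not imply Bohr's theorem, and the case $p=\infty$ of Bayart's theorem does not extend to our class. Together these results give the following classification.

**Corollary F.** Property $(M_p)$ holds for every perturbation of $\lambda$ if and only if $\lambda$ satisfies the condition in the table.

| Range | Necessary and sufficient condition |
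|---|---|
| $0<p<1$ | $\log n=o(\lambda_n)$ |
| $p=1$ | $\log\log n=o(\lambda_n)$ |
| $1<p<\infty$ | none (known, [DS]) |
| $p=\infty$ | $\log n=o(\lambda_n)$ |

For $p<\infty$ one may replace $(M_p)$ by $(H_p)$. For $p=\infty$ one may replace it by Bohr's theorem.

## 2. Tools

Write

$$S_Nf=\sum_{n\le N}a_nh_{\lambda_n},\qquad S_x^*f=\max_{\lambda_N\le x}|S_Nf|,\qquad \nu(x)=\#\{n:\lambda_n\le x\},$$

where an empty maximum is $0$. For a polynomial $P$ on $G$ or $\mathbb T$, let $S^*P$ be the maximum modulus of its partial sums, taken in increasing order of frequency.

### Partial summation

For $u>0$ we have

$$\sum_{n\le N}c_ne^{-u\lambda_n}=u\int_0^\infty e^{-ux}\sum_{n\le N,\ \lambda_n\le x}c_n\,dx.$$

This shows that $M_uf$ is nonincreasing in $u$, so the additional supremum over $\sigma\ge u$ in [B2] changes nothing. It also gives

$$M_uf\le u\int_0^\infty e^{-ux}S_x^*f\,dx.\tag{1}$$

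Partial summation in the other direction gives

$$S_x^*f\le2e^{ux}M_uf.\tag{2}$$

As usual, $M_uf(\omega)<\infty$ implies $\sigma_c(D^\omega)\le u$, while $M_uf(\omega)=\infty$ implies $\sigma_c(D^\omega)\ge u$.

### Transference

**Lemma 1.** Given reals $x_1<\dots<x_M$, there are integers $k_1^{(j)}<\dots<k_M^{(j)}$ such that $(z^{k_n^{(j)}})_{n\le M}$, with $z$ uniform on $\mathbb T$, converges in law to $(h_{x_n})_{n\le M}$ as $j\to\infty$.

*Proof.* By Dirichlet's approximation theorem, choose integers $q_j\to\infty$ and $k_n^{(j)}$ with $q_jx_n-k_n^{(j)}\to0$. The order is correct for large $j$.

Fix $c\in\mathbb Z^M$. For large $j$, the integer $\sum c_nk_n^{(j)}=q_j\sum c_nx_n+o(1)$ vanishes exactly when $\sum c_nx_n=0$. Hence all Fourier coefficients of the laws on $\mathbb T^M$ converge to those of the required limit. ∎

Let $\|F\|_{r,\infty}=\sup_t t\,\mathrm m\{|F|>t\}^{1/r}$. In Lemma 1, the $L_p$ norms ($p<\infty$) of continuous functions of the vector converge, and their weak norms are lower semicontinuous. Inequalities for partial sums therefore pass from $\mathbb T$ to $G$. In particular, M. Riesz's inequality $\|S_NP\|_r\le C_r\|P\|_r$, $1<r<\infty$, holds on $G$.

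We use the Carleson–Hunt theorem with the constant obtained by Di Plinio and Fragkos [DF]: the maximal partial Fourier sum operator maps $L_r$ to $L_{r,\infty}$ with norm $O((r-1)^{-1})$ for $1<r\le2$. The statement on the line implies the one on the circle. Indeed, on $[-\pi,\pi]$ the partial Fourier sums of a periodic function $g$ differ by $O(\|g\|_1)$ from the partial Fourier integrals of $g1_{[-2\pi,2\pi]}$.

After multiplication by a character, all frequencies of a polynomial are nonnegative. So Lemma 1 gives, for every polynomial on $G$,

$$\|S^*P\|_{r,\infty}\le\frac{C}{r-1}\|P\|_r,\qquad1<r\le2.\tag{3}$$

When $\kappa_*=0$, any power of $(r-1)^{-1}$ would suffice below, so Hunt's original bounds are enough in that case.

With $r'=r/(r-1)$, we also have, on any probability space,

$$\|F\|_{1,\infty}\le\|F\|_{r,\infty},\qquad\|F\|_1\le r'\|F\|_{r,\infty}.\tag{4}$$

**Lemma 2.** Let $P$ be a polynomial with $\|P\|_2\le K\|P\|_1$, where $K\ge1$, and put $\ell=1+\log K$. Then

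$$\|S^*P\|_{1,\infty}\le C\ell\|P\|_1,\qquad\|S^*P\|_1\le C\ell^2\|P\|_1.$$

*Proof.* Choose $r$ with $r'=2\ell$. By Hölder's inequality,

$$\|P\|_r\le\|P\|_1^{1-1/\ell}\|P\|_2^{1/\ell}\le e\|P\|_1.$$

Now apply (3) and (4). ∎

Interpolation between $L_1$ and $L_2$ is a known way to get logarithmic bounds for the norm of a single partial sum operator on $\mathcal H_1$; see [BBSS] and [B2]. Here we apply it to the maximal operator, on windows of bounded length.

## 3. Proof of Theorem A

Let $\phi(y)=\max(0,1-|y|)$. Then $\phi(y)=\int e^{-ity}F(t)\,dt$, where the Fejér kernel $F$ is a probability density. Define the polynomials

$$f_k=\sum_n\phi(\lambda_n-k)a_nh_{\lambda_n},\qquad k=0,1,2,\dots$$

If $f$ is a polynomial, then $f_k(\omega)=\int f(\omega\beta(t))e^{ikt}F(t)\,dt$. Hence $\|f_k\|_1\le\|f\|_1$, and by density this holds on $H_1^\lambda$.

The frequencies of $f_k$ lie in $(k-1,k+1)$, and $\sum_{k\ge0}\phi(y-k)=1$ for $y\ge0$. Thus $S_x^*f\le\sum_{k<x+1}S^*f_k$, and (1) gives

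$$M_uf\le e^u\sum_{k\ge0}e^{-uk}S^*f_k.\tag{5}$$

Put $\ell_k=1+\log K_k$. If $u>2\kappa_*$, then $\sum e^{-uk}\ell_k^2<\infty$. Lemma 2 and (5) prove part 2.

If $u>\kappa_*$, choose $\varepsilon>0$ with $\ell_k\le Ce^{(u-2\varepsilon)k}$, and put $c=e^{-u}(1-e^{-\varepsilon})$. By (5), the inequality $M_uf>t$ forces $S^*f_k>cte^{(u-\varepsilon)k}$ for some $k$. Lemma 2 yields

$$\mathrm m\{M_uf>t\}\le\frac{C\|f\|_1}{t}\sum_ke^{-\varepsilon k}.$$

This proves part 1. Letting $u\downarrow\kappa_*$ along a sequence shows that $\sigma_c(D^\omega)\le\kappa_*$ almost surely.

To identify the sum, fix $s=u+it$ with $u>\kappa_*$, and put

$$T_sf(\omega)=\frac1\pi\int\frac{u\,f(\omega\beta(y))}{u^2+(t-y)^2}\,dy.$$

The operator $T_s$ is a contraction on $H_1^\lambda$ that multiplies $a_n$ by $e^{-\lambda_ns}$. The multipliers $\phi(\lambda_n/x)$ are also contractions. By density,

$$\sum_n\phi(\lambda_n/x)a_ne^{-\lambda_ns}h_{\lambda_n}\longrightarrow T_sf\quad\text{in }L_1\text{ as }x\to\infty.$$

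These sums are averages of the partial sums of $D^\omega(s)$, so they also converge to $D^\omega(s)$ almost surely. Hence $D^\omega(s)=T_sf(\omega)$ almost surely.

By Fubini's theorem, $\int|f(\omega\beta(y))|(1+y^2)^{-1}dy<\infty$ for almost every $\omega$. So for almost every $\omega$ both sides are continuous in $s$. Using a countable dense set of $s$ proves part 3. ∎

## 4. Proof of Theorem B

If $P$ has at most $N$ terms, then

$$\|P\|_2^2\le\|P\|_\infty\|P\|_1\le\sqrt N\,\|P\|_2\|P\|_1.$$

So $K_k\le\nu(k+1)^{1/2}$ for large $k$. If $v>\kappa$, then $\log\nu(x)\le e^{vx}$ for large $x$. Hence $\kappa_*\le\kappa$.

**Case 1.** The hypothesis says that $\kappa=0$. This clearly follows from $L<\infty$.

Assume (NC), fix $\delta>0$, and put $B=Ce^{\delta x}$. Whenever $\lambda_n\le x$, there is $m$ with $n<m\le n+B$ and

$$\lambda_m-\lambda_n\ge(\lambda_m+\lambda_n)e^{-B}\ge\lambda_2e^{-B}.$$

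Starting from $n=1$, at most $1+xe^B/\lambda_2$ such steps take us beyond $x$. Therefore $\nu(x)\le B(1+xe^B/\lambda_2)$, which gives $\kappa\le\delta$. Since $\delta$ is arbitrary, $\kappa=0$.

For the other cases we use the following consequence of $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$:

$$\|P\|_4\le B\|P\|_2\quad\Longrightarrow\quad\|P\|_2\le B^2\|P\|_1.\tag{6}$$

**Case 2.** By (6), it suffices to prove $\|P\|_4\le C_0^d\|P\|_2$ on sets of order $d$. We use induction on $d$, the case $d=0$ being trivial.

Translate so that $\xi=0$. Split $P$ into its constant term and four parts, according to the sign of the frequency and the parity of its dyadic index $j$. By complex conjugation, it suffices to treat a part $Q=\sum_jQ_j$ in which $j$ has fixed parity and $Q_j$ has frequencies in $[2^j,2^{j+1})$.

Put $T_j=\sum_{i\le j}Q_i$. Then $Q^2=\sum_jQ_j(T_j+T_{j-2})$. The $j$-th term has frequencies in $[2^j,2^{j+2})$, so the terms are orthogonal. The inequalities of Hölder and M. Riesz give

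$$\|Q\|_4^4\le\sum_j\|Q_j\|_4^2\,\|T_j+T_{j-2}\|_4^2\le C\|Q\|_4^2\sum_j\|Q_j\|_4^2.$$

Apply the induction hypothesis to each $Q_j$ and use $\sum\|Q_j\|_2^2=\|Q\|_2^2$. Each increase of the order thus costs only an absolute factor.

**Case 3.** Put $d=(k+1)/\inf b_j$. Each frequency below $k+1$ is uniquely of the form $\sum\alpha_jb_j$, with integers $\alpha_j\ge0$ and $\sum\alpha_j\le d$. A number $\sum\gamma_jb_j$ that is a sum of two such frequencies has at most $\prod(\gamma_j+1)\le4^d$ such representations. By Cauchy–Schwarz, $\|P^2\|_2^2\le4^d\|P\|_2^4$. So (6) gives $K_k\le2^d$.

**Case 4.** We use the six exponentials theorem [La, Ch. II]: if $x_1,x_2$ are $\mathbb Q$-linearly independent, and so are $y_1,y_2,y_3$, then at least one $e^{x_iy_j}$ is transcendental.

Let $X=\exp\exp(k+1)$ and $J=\log_2X$. Let $A$ be the set of numbers $\log\log b$, where $2\le b\le X$ and $b$ is an integer that is not a perfect power. We claim that each $y\ne0$ has at most $R=(1+J)^2$ representations as a difference of two elements of $A$.

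Such a representation means that $a=b^t$, where $t=e^y\neq1$. Since neither $a$ nor $b$ is a perfect power, $t$ is irrational. Apply the six exponentials theorem with $(x_1,x_2)=(1,t)$. It shows that the numbers $\log b$ which occur span a $\mathbb Q$-space of dimension at most two.

The vectors of prime exponents of these $b$ therefore lie in a space of dimension at most two. Some two coordinates determine every vector in this space, and each coordinate is an integer in $[0,J]$. This proves the claim.

Expanding $|P|^2$ and applying Cauchy–Schwarz gives $\|P\|_4^4\le(1+R)\|P\|_2^4$ when $P$ has frequencies in a translate of $A$. Every integer $3\le n\le X$ is uniquely of the form $b^j$ with $b$ not a perfect power, and then $j\le J$ and $\log\log n\in\log j+A$. Splitting according to $j$, we obtain

$$\|P\|_4\le J^{1/2}(1+R)^{1/4}\|P\|_2$$

whenever the frequencies of $P$ lie in $\lambda\cap[0,k+1]$. By (6), $K_k=O(e^{2k})$, and so $\kappa_*=0$. ∎

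## 5. The maximal inequality for $p<1$

The convolution argument of §3 is not available for $p<1$. We replace it by a Nikolskii inequality that allows an arbitrary tail after the first $N$ terms. The proof uses truncation by an outer function, a classical device; compare [MPS].

**Proposition 3.** Let $0<p<1<r\le2$. For every frequency $\lambda$, every $\lambda$-polynomial $f$ and every $N$,

$$\|S_Nf\|_r\le C_{p,r}N^{1/p-1/r}\|f\|_p.$$

Consequently, the coefficient functionals and this inequality extend to $H_p^\lambda$.

*Proof.* By Lemma 1 we may work on $\mathbb T$, with integer frequencies $k_1<k_2<\cdots$. Normalize $\|f\|_p=1$. Let $\Pi$ be the projection onto frequencies at most $k_N$; its norm on $L_r$ is at most $C_r$.

The polynomial $P=\Pi f$ has at most $N$ terms. From $\|P\|_\infty^2\le N\|P\|_2^2\le N\|P\|_\infty^{2-r}\|P\|_r^r$ we get

$$\|P\|_\infty\le N^{1/r}\|P\|_r.\tag{7}$$

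For $t>0$ put $w=\log^+(|f|/t)$ and $g=e^{-w-i\tilde w}$, where $\tilde w$ is the conjugate function. Then $g\in H^\infty(\mathbb T)$ and $|g|=\min(1,t/|f|)$. We have $|1-e^{-\zeta}|\le|\zeta|$ for $\operatorname{Re}\zeta\ge0$, and $\log^+y\le(2/p)y^{p/2}$. Hence

$$\|1-g\|_2^2\le2\|w\|_2^2\le8p^{-2}t^{-p}.$$

Let $\Phi=1-(1-g)^2=g(2-g)$. Then $|f\Phi|\le3\min(|f|,t)$ and $|1-\Phi|^r\le4|1-g|^2$. It follows that

$$\|f\Phi\|_r\le3t^{1-p/r},\qquad\|1-\Phi\|_r^r\le32p^{-2}t^{-p}.$$

Since $\Phi$ is analytic, all frequencies of $(f-P)\Phi$ exceed $k_N$. Thus

$$P=\Pi(f\Phi)+\Pi\big(P(1-\Phi)\big).$$

With (7), this gives

$$\|P\|_r\le3C_rt^{1-p/r}+C_r\big(32p^{-2}Nt^{-p}\big)^{1/r}\|P\|_r.$$

Choose $t^p=32p^{-2}(2C_r)^rN$ and absorb the last term. ∎

By (3), (4) and Proposition 3,

$$\|S_x^*f\|_1\le C_{p,r}\,\nu(x)^{1/p-1/r}\|f\|_p.$$

If $u>(1/p-1)L$, choose $v>L$ and $1<r\le2$ with $v(1/p-1/r)<u$. Since $\nu(x)\le Ce^{vx}$, inequality (1) proves the first assertion of Theorem D.

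## 6. Counterexamples

All three constructions insert extremal polynomials into short blocks of the frequency.

**Lemma 4.** Let $0<p\le\infty$, and let $N_j$ be indices with $N_{j+1}\ge2N_j$ and $\lambda_{N_j}\ge j^2$. Let $E_j\subset\mathbb Z$ satisfy $2\le|E_j|\le N_j/2$. Let $Q_j$ be polynomials on $\mathbb T$ with frequencies in $E_j$ and $\|Q_j\|_p\le1$.

Then there are a frequency $\mu$, numbers $d_j>0$ and an $f\in H_p^\mu$ with the following properties.

- $|\mu_n-\lambda_n|\le4|E_j|\lambda_{N_j}/N_j$ for $N_j/2<n\le N_j$, and $\mu_n=\lambda_n$ for all other $n$.
- $\mu\cap[0,\lambda_{N_j}]$ contains a translate of $d_jE_j$.
- $M_uf(\omega)=\infty$ whenever
$$0<u<\limsup_j\frac{\log S^*Q_j(\omega(d_j))}{\lambda_{N_j}}.\tag{8}$$

If $p=\infty$, then $f$ is continuous.

*Proof.* The range $N_j/2<n\le N_j$ contains at least $N_j/(4|E_j|)$ disjoint runs of $|E_j|$ consecutive indices. On one of these runs, $\lambda$ varies by at most $4|E_j|\lambda_{N_j}/N_j$. Replace its terms by the set $x_j+d_jE_j$ that has the same first and last term. Doing this for every $j$ defines $\mu$.

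The polynomial $P_j=h_{x_j}\,Q_j(h_{d_j})$ has $\|P_j\|_p\le1$, since $h_{d_j}$ is uniformly distributed on $\mathbb T$. Put $f=\sum_j2^{-j}P_j$.

Each partial sum of $2^{-j}P_j$ is a difference of two partial sums of $f$. By (2),

$$S^*Q_j(\omega(d_j))\le2^{j+2}e^{u\lambda_{N_j}}M_uf(\omega).$$

Since $j=o(\lambda_{N_j})$, the last property follows. ∎

### Proof of Theorem C

We use the following form of Konyagin's divergence construction [Ko]. For large $M$ there is a polynomial $Q$ of degree at most $M$ such that

$$\|Q\|_1=1,\qquad S^*Q(z)\ge(\log M)^{1/2-o(1)}\quad\text{for every }z\in\mathbb T.\tag{9}$$

An explicit and sharper statement is [Ga, Proposition 2.1]. It gives polynomials of norm one and degree at most $e^{Cn^2}$ that have, at every point, a symmetric partial sum of size at least $cn$. A symmetric partial sum is a difference of two of our partial sums, so (9) follows.

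Choose a sparse sequence $N_j$ with $\log\log N_j/\lambda_{N_j}\to\kappa$. Put

$$M_j=\lfloor N_j^{1/\log\log N_j}\rfloor,\qquad E_j=\{-M_j,\dots,M_j\},$$

and apply Lemma 4 to the polynomials (9).

Since $\lambda_{N_j}=O(\log\log N_j)$, we have $|\mu_n-\lambda_n|\le n^{-1+o(1)}$. Since $\log\log M_j\sim\log\log N_j$, the right side of (8) is at least $\kappa/2$ for every $\omega$.

For the last assertion, consider the Fejér kernel of degree $M_j$. It has $L_1$ norm one. By Hardy's inequality, its part with nonpositive frequencies has $L_1$ norm at least $c\log M_j$. Transplant the kernel to $x_j+d_jE_j$ and apply (2). This gives

$$\|M_u\|_{H_1^\mu\to L_1}\ge c\,e^{-u\lambda_{N_j}}\log M_j,$$

and the right side is unbounded if $u<\kappa$. ∎

### Sharpness in Theorem D

Choose a sparse sequence $N_j$ with $\log N_j/\lambda_{N_j}\to L$, and put $M_j=\lfloor N_j/\log^2N_j\rfloor$. Since $\lambda_{N_j}=O(\log N_j)$, Lemma 4 produces a perturbation whenever $|E_j|\le M_j$.

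Fix an integer $d>1/p$, let $q=\lfloor M_j/d\rfloor$, and put

$$Q(z)=(1+z+\dots+z^{q-1})^d.$$

For $|t|\le\pi$ we have $|Q(e^{it})|\le\min(q,\pi/|t|)^d$, so $\|Q\|_p\le Cq^{d-1/p}$. The polynomial has at most $dq\le M_j$ coefficients, and their sum is $q^d$. Hence $Q_j=Q/\|Q\|_p$ has a coefficient of size at least $cM_j^{1/p-1}$.

At every point, $S^*Q_j$ is at least half of that coefficient. So the right side of (8) is at least $(1/p-1)L$ for every $\omega$. ∎

### Proof of Theorem E

We need a sparse bounded polynomial with a large partial sum. We obtain it by sampling Fejér's polynomial at random, in the spirit of Kashin and Tzafriri [KT].

**Lemma 5.** For large $M$ there is a polynomial $Q$ on $\mathbb T$ with at most $M$ terms such that $\|Q\|_\infty\le1$ and $S^*Q(1)\ge cM^{1/3}$.

*Proof.* Let $A=\sum_{k\le R}1/k$ and $J=\lceil10A^3\rceil$. Choose $k_1,\dots,k_J\in\{1,\dots,R\}$ independently, each taking the value $k$ with probability $1/(Ak)$. Put

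$$q(t)=\frac AJ\sum_{i\le J}\sin(k_it).$$

Its mean is $\sum_{k\le R}\sin(kt)/k$, which is classically bounded by $2$ in modulus. By Hoeffding's inequality, for each fixed $t$,

$$\mathbb P(|q(t)|>3)\le2e^{-J/(2A^2)}\le2e^{-5A}.$$

Take $\lceil\pi AR\rceil\le5Ae^A$ equally spaced points of the circle. Since $10Ae^{-4A}<1$, some choice of the $k_i$ gives $|q|\le3$ at all of them. As $|q'|\le AR$, this choice has $\|q\|_\infty\le4$.

The polynomial $q$ has at most $2J$ terms. Its coefficients at negative frequencies sum to $iA/2$. Put $Q(e^{it})=q(t)/4$, and take the largest $R$ with $2J\le M$. ∎

Apply Lemma 4 to these polynomials, with $N_j$ and $M_j$ as in the preceding proof. At the identity $\omega=1$, the right side of (8) is at least $L/3$. Hence $\sum a_ne^{-\mu_ns}$ has $\sigma_c\ge L/3$.

For $0<u<L/3$, the function $M_uf$ is lower semicontinuous and infinite at $1$. It is therefore not essentially bounded, so $(M_\infty)$ fails. By [DS, Theorem 5.1], Bohr's theorem would force every series in $\mathcal H_\infty(\mu)$ to converge on $\operatorname{Re}s>0$. So it fails too.

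For $\lambda=(\log n)$, take instead $M_j=\lfloor N_j^{1-\theta}/\log N_j\rfloor$. Then $|\mu_n-\log n|\le4n^{-\theta}$ and $\sigma_c\ge(1-\theta)/3>0$. ∎

**Remark.** Let $\mathcal D_\infty^{\rm ext}(\mu)$ be the space of somewhere convergent series with a bounded holomorphic extension to $\operatorname{Re}s>0$. In [DS, Remark 5.4] it is asked whether completeness of this space implies Bohr's theorem. Theorem E gives a negative answer, even with $\mu_n-\log n\to0$.

Indeed, this space embeds isometrically in $\mathcal H_\infty(\mu)$ [DS, §5.1]. Suppose $L(\mu)<\infty$ and $f\in H_\infty^\mu$. The means $\sum\phi(\mu_n/x)a_ne^{-\mu_ns}$ are bounded by $\|f\|_\infty$ on $\operatorname{Re}s>0$, and the series converges absolutely for $\operatorname{Re}s>L(\mu)$. By Vitali's theorem the embedding is onto, so the space is complete.

### Proof of Corollary F

Necessity follows from Theorems C, D and E.

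For sufficiency, recall that perturbations preserve $L$ and $\kappa$. The cases $p\le1$ follow from Theorems A, B and D. The case $1<p<\infty$ follows from (1) and [DS, Theorem 2.2]. If $L=0$, then (1) and the bound $\|S_x^*f\|_\infty\le\nu(x)^{1/2}\|f\|_2$ give $(M_\infty)$. Bohr's theorem for $L=0$ is known; see [DS, §5.1]. ∎

## 7. What is not settled

The thresholds in Corollary F and the abscissa in Theorem D are exact. Above the thresholds, we locate the worst abscissa over all perturbations only within a constant factor in three cases:

- in $[\kappa/2,\kappa]$ for almost sure convergence in $H_1$;
- in $[\kappa,2\kappa]$ for the strong maximal inequality in $H_1$;
- in $[L/3,L/2]$ for the maximal inequality in $H_\infty$.

The first gap reflects the open gap between Hardy's bound $o(\log n)$ for the partial sums of an integrable function and the lower bounds of [Ko, Ga]. We also do not claim that $\kappa_*=0$ is necessary for an individual frequency to satisfy $(H_1)$.
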